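\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bz}{{\bf z}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calS}{{\cal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\nn}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Radius of analyticity along the normalization flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

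\begin{abstract}
Treschev's normalization flow carries a Hamiltonian with a nonresonant elliptic singular point to its Birkhoff normal form as the time $\delta$ tends to infinity. An analytic Hamiltonian remains analytic, but in a shrinking polydisk. We find the exact asymptotics of the radius of this polydisk. Generically it is $\sqrt{\log\delta/(2\mu\delta)}$, where $\mu$ is computed from the quartic part of the normal form. The lower estimate needs no arithmetic condition, and it is attained by typical Hamiltonians, real or complex. The same is done for every degenerate normal form which is not a function of the quadratic part. In the remaining case the flow converges under the Bruno condition.
\end{abstract}

\section{Introduction}

Let $z,\overline z\in\mC^n$ be independent variables. We are concerned with the system
$$
 \dot z=i\partial_{\overline z}(H_2+\widehat H),\quad
 \dot{\overline z}=-i\partial_z(H_2+\widehat H),\qquad
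 H_2=\sum_{j=1}^n\omega_j\kappa_j,\quad \kappa_j=z_j\overline z_j,
$$
where $\widehat H$ is analytic at the origin and has no terms of degree less than 3. Except in Section \ref{sec:res}, the vector $\omega\in\mR^n$ is nonresonant: $\langle\omega,q\rangle\ne0$ for $q\in\mZ^n\setminus\{0\}$. A formal canonical change of variables brings the Hamiltonian to the normal form $H_2+N(\kappa)$, \cite{Birk}. Typically this change diverges \cite{Sie}. On the divergence of the series $N$ see \cite{PM,Krik}.

Treschev \cite{T23} replaced the step-by-step normalization by the differential equation
\begin{equation}
\label{flow}
 \partial_tH=-\{\xi H,H_2+H\},\qquad H(0)=\widehat H,
\end{equation}
with a linear operator $\xi$ which we recall below. Its solution is obtained from the initial Hamiltonian by canonical changes and tends to $N$ coefficientwise. Let $g(\delta)$ be the radius of the largest polydisk in which $H(\delta)$ is analytic. The general analytic result of \cite{T23} (Theorem 3 there) is the estimate $g(\delta)\ge c/(1+\delta)$. That paper asks for a better estimate, and asks whether $H(\delta)$ approaches the normal form in the shrinking polydisk.

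The best estimate known to us is
\begin{equation}
\label{known}
 g(\delta)\ge c\,(1+\delta)^{-1/(d-2)},
\end{equation}
where $N$ starts from degree $d$ in $z,\overline z$ and $\omega$ satisfies the Bruno condition \cite{T25}. It allows resonances and is proved for a series with larger coefficients than $H(\delta)$. Chernyshev \cite{Cher} obtained the order $1/\delta$ for general vector fields. In the opposite direction, \cite[Section 6]{T23} describes non-real Hamiltonians for which (\ref{flow}) can be solved explicitly and the solution is unbounded in every fixed polydisk. No rate is given there.

In this paper we determine the asymptotics of $g$. We write $N=N_2+N_3+\ldots$, where $N_s$ is homogeneous of degree $s$ in $\kappa$. Let $m$ be the least $s$ such that $N_s$ is not a constant multiple of $H_2^s$, and let $m=\infty$ if there is no such $s$. We denote the $l^1$-norm of a vector by $|\cdot|$ and the gradient in $\kappa$ by $\partial$. For $m<\infty$ we put
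$$
 \calS=\{v\in\mR^n:|v|=1,\ \langle\omega,v\rangle=0\},\qquad
 \mu=\max_{v\in\calS,\ |\kappa_j|\le1}|\langle v,\partial N_m(\kappa)\rangle|,
$$
\begin{equation}
\label{rho*}
 \rho_*=\rho_*(\delta)=\Big(\frac{\log\delta}{p\mu\delta}\Big)^{1/p},\qquad p=2m-2 .
\end{equation}
Here $\mu>0$, since a homogeneous polynomial which is constant along $\omega^\perp$ is a multiple of a power of $H_2$. For $n\ge2$, generically $m=2$. If in this case $N_2=\frac12\langle Q\kappa,\kappa\rangle$ with symmetric $Q$, then $\mu=\max_{\calS}|Qv|$ and $\rho_*=\sqrt{\log\delta/(2\mu\delta)}$.

In Section \ref{sec:lower} we prove that
$$
 g(\delta)\ge(1-o(1))\,\rho_*(\delta)
$$
for every nonresonant $\omega$ and every analytic $\widehat H$ with $m<\infty$, and that $H(\delta)$ does approach the normal form in the corresponding polydisk (Theorem \ref{theo:lower}). Compared with (\ref{known}), the Bruno condition disappears and a logarithm is gained. The exponent also improves if $N$ begins with a power of $H_2$.

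In Section \ref{sec:sharp} we prove that neither the order nor the constant can be improved. For any prescribed Taylor polynomial of degree $2m$, a typical Hamiltonian satisfies
$$
 \lim_{\delta\to+\infty}g(\delta)/\rho_*(\delta)=1
$$
(Theorem \ref{theo:sharp}). This holds both in the sense of Baire category and almost surely, and also within the class of real Hamiltonians. Some exceptions are unavoidable: $g$ is constant if $\widehat H$ is already in normal form.

Formula (\ref{rho*}) is suggested by the explicit solution of \cite[Section 6]{T23}. Near $N$ the harmonic with number $q\in\mZ^n$ is multiplied by $\exp(\mp\delta\langle q,\omega+\partial N\rangle)$. It can grow only if $q$ is almost orthogonal to $\omega$. In the polydisk of radius $\rho$ it then reaches the size $(\rho e^{\mu\rho^p\delta})^{|q|}$, and the equation $\rho e^{\mu\rho^p\delta}=1$ gives $\rho\sim\rho_*$. Our task is to show that the nonlinear terms neither accelerate this growth nor cancel it.

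Section \ref{sec:conv} deals with $m=\infty$. Then $g$ decays more slowly than any power of $\delta$, and under the Bruno condition the flow converges in a fixed polydisk (Theorem \ref{theo:conv}). The existence of some convergent normalization in this case is the theorem of R\"ussmann and Bruno \cite{Russ,Bruno}, and the case $N=0$ is treated by continuous averaging in \cite{T25}. Theorem \ref{theo:conv} gives convergence of the flow in one degree of freedom, which was another question of \cite{T23}. We also show that for $m<\infty$ the flow may diverge although an analytic normalization exists.

In Section \ref{sec:res} we remove the Bruno condition from (\ref{known}) for resonant frequencies as well. We do not determine the exact asymptotics in the resonant case.

Several of our tools are borrowed. Domains in which the products $z_j\overline z_j$ are restricted separately from the coordinates appear in \cite{Krik}. The estimates of Section \ref{sec:tech} follow Nagumo \cite{Nag} and Ovsyannikov \cite{Ovs}. The use of polynomial inequalities to prove typical divergence goes back to \cite{PM}. The slow iteration of Section \ref{sec:conv} is in the spirit of R\"ussmann's scheme, see \cite{Pos}.

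\section{Basic construction}

\subsection{Spaces and the flow}

We mostly keep the notation of \cite{T23}. For $\bz=(z,\overline z)$ and $\bk=(k,\overline k)\in\mZ_+^{2n}$ we put $\bz^\bk=z^k\overline z^{\overline k}$, $\bk'=\overline k-k$, $\bk^*=(\overline k,k)$. A formal series $F=\sum F_\bk\bz^\bk$ is called real if $F_{\bk^*}$ is the complex conjugate of $F_\bk$ for all $\bk$. We write $F=O_s$ if $F$ has no terms of degree less than $s$, and $F^{[K]}$ for the sum of its terms of degree at most $K$. The series $F=O_3$ form the space $\calF_\diamond$, and those among them which depend only on $\kappa$ form $\calN_\diamond$.

Let $\calA^\rho$ be the Banach space of bounded holomorphic functions in the polydisk $D_\rho=\{|z_j|,|\overline z_j|<\rho\}$, with the supremum norm $\|\cdot\|_\rho$, and let $\calA=\bigcup_\rho\calA^\rho$. Thus $g(\delta)=\sup\{\rho:H(\delta)\in\calA^\rho\}$.

The harmonic of $F$ with number $q\in\mZ^n$ is
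$$
 F^q=\sum_{\bk'=q}F_\bk\bz^\bk=\bz^{\bk_q}f_q(\kappa),
$$
where $\bk_q$ is the unique index with $\bk_q'=q$ and $|\bk_q|=|q|$. It is a Fourier coefficient of $F$ for a torus action which preserves $D_\rho$. Hence $\|F^q\|_\rho\le\|F\|_\rho$. We put
$$
 \sigma_q=\operatorname{sign}\langle\omega,q\rangle,\quad
 \omega_q=|\langle\omega,q\rangle|,\quad
 F^\pm=\sum_{\pm\sigma_q>0}F^q,\quad
 \xi F=i(F^--F^+),
$$
$$
 \{F,G\}=i\sum_j\big(\partial_{\overline z_j}F\,\partial_{z_j}G-\partial_{z_j}F\,\partial_{\overline z_j}G\big).
$$
The bracket $\{F^q,G^w\}$ is a harmonic with number $q+w$, and $\{F^q,Z\}=i\langle q,\partial Z\rangle F^q$ for $Z=Z(\kappa)$. The change $\bz\mapsto\bz_\delta$ which transforms $H_2+\widehat H$ into $H_2+H(\delta)$ is the shift along the system with Hamiltonian $\xi H(t)$, $0\le t\le\delta$.

We use the following result \cite[Theorem 1]{T23}. For any $\widehat H\in\calF_\diamond$ problem (\ref{flow}) has a unique formal solution. The function $e^{\omega_{\bk'}t}H_\bk(t)$ is a polynomial in the $\widehat H_\bl$, $|\bl|\le|\bk|$. Its coefficients are finite linear combinations of functions $t^se^{-\beta t}$, $\beta\ge0$, and if $\omega_{\bk'}=0$ then $\beta=0$ occurs only with $s=0$. Consequently for each $K$ there is $c_K>0$ such that
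\begin{equation}
\label{jets}
 e^{\omega_{\bk'}t/2}\,|H_\bk(t)-N_\bk|=O(e^{-c_Kt}),\qquad |\bk|\le K,
\end{equation}
uniformly for bounded $\widehat H^{[K]}$. The numbers $m$ and $\mu$ depend only on $\widehat H^{[2m]}$.

The substitution $H\mapsto s^{-2}H(s\bz)$ preserves equation (\ref{flow}). Therefore the polynomial $H_\bk(t)$ is weighted homogeneous of degree $|\bk|-2$, where $\widehat H_\bl$ has weight $|\bl|-2$.

For any $Z\in\calN_\diamond$ independent of $t$ the difference $P=H-Z$ satisfies
\begin{equation}
\label{P}
 \partial_tP=L_ZP-\{\xi P,P\},\qquad
 L_ZF=-\sum_q\big(\omega_q+\sigma_q\langle q,\partial Z\rangle\big)F^q .
\end{equation}
The variational equation along $H$ takes the form
\begin{equation}
\label{var}
 \partial_tG=L_ZG+\calB G,\qquad \calB G=-\{\xi P,G\}-\{\xi G,P\}.
\end{equation}
It is triangular with respect to the degree. So it can be solved in both directions of time, and it preserves the condition $G=O_s$.

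\subsection{Weighted norms}

For $0<r\le R$ we put
$$
 B_r=\{\kappa:|\kappa_j|<r^2\},\qquad \Omega=\{\bz\in D_R:\kappa\in B_r\}.
$$
Let $\gamma=\gamma(\kappa)$ be a polynomial with $\re\gamma\ge0$ in $B_r$. We define
\begin{equation}
\label{norm}
 |F|_{R,r,\gamma}=\sum_qR^{|q|}\sup_{B_r}|e^{\gamma\omega_q}f_q|
 =\sum_q\sup_\Omega|e^{\gamma\omega_q}F^q|\in[0,+\infty].
\end{equation}
The two expressions agree because for any $\kappa\in B_r$ the variables entering $\bz^{\bk_q}$ can be taken with moduli arbitrarily close to $R$. Obviously $\|F\|_r\le|F|_{R,r,\gamma}$. If $\gamma$ is constant, then no homogeneous part of $F$ has larger norm than $F$, and by the Schwarz lemma
\begin{equation}
\label{schwarz}
 |F|_{\lambda R,\lambda r,\gamma}\le\lambda^s|F|_{R,r,\gamma}\qquad\mbox{for }F=O_s,\quad 0<\lambda\le1.
\end{equation}

\begin{lem}
\label{lem:bracket}
Suppose the first derivatives of $\gamma$ in $z_j,\overline z_j$ are bounded by $\Gamma$ in $\Omega$. Let $b=2n(R/r^2+|\omega|\Gamma)^2$. Then for $0<\lambda<\lambda_1,\lambda_2\le1$
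$$
 |\{F,G\}|_{\lambda R,\lambda r,\gamma}\le
 \frac{b\,|F|_{\lambda_1R,\lambda_1r,\gamma}\,|G|_{\lambda_2R,\lambda_2r,\gamma}}
      {(\lambda_1-\lambda)(\lambda_2-\lambda)} .
$$
If on the left we retain only brackets $\{F^q,G^w\}$ with $\omega_{q+w}\le\omega_w$, then in the norm of $F$ we may subtract from $\gamma$ any constant which keeps its real part nonnegative.
\end{lem}

We prove Lemma \ref{lem:bracket} in Section \ref{sec:pf1}.

\subsection{Scales}

Consider a family of norms $|\cdot|_{t,\lambda}$, $t\in[t_0,t_1]$, $0<\lambda\le1$, nondecreasing in $\lambda$. Each of them will be either of the type (\ref{norm}) or a weighted $l^1$-norm of the Taylor coefficients. We call the family a {\it scale adapted to $Z$ with constant $b$} if
\begin{eqnarray}
\label{S1}
 &\displaystyle|\{F,G\}|_{t,\lambda}\le
 \frac{b\,|F|_{t,\lambda_1}|G|_{t,\lambda_2}}{(\lambda_1-\lambda)(\lambda_2-\lambda)},
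 \qquad\lambda<\lambda_1,\lambda_2,&\\
\label{S2}
 &|e^{(t-s)L_Z}F|_{t,\lambda}\le|F|_{s,\lambda},\qquad s\le t.&
\end{eqnarray}
For example, $|F|_{t,\lambda}=|F|_{\lambda R,\lambda R,t-t_0}$ is adapted to $Z=0$ with $b=2n/R^2$. We call it the standard scale of radius $R$. For this scale (\ref{S2}) also holds when $s>t$.

\begin{lem}
\label{lem:CK}
Let $P$ solve (\ref{P}), and suppose that in a scale adapted to $Z$
\begin{equation}
\label{small}
 |P(t_0)|_{t_0,1}\le\eps,\qquad 200\,b\,\eps\,(t_1-t_0)\le h^2,\qquad 0<h<1 .
\end{equation}
Then for $t_0\le s\le t\le t_1$ the following holds.

{\rm(a)} $|P(t)|_{t,1-h}\le2\eps$.

{\rm(b)} Let $G$ solve (\ref{var}), or the same equation with $(\calB G)^+$ in place of $\calB G$. Then $|G(t)|_{t,\lambda-h}\le2|G(s)|_{s,\lambda}$ for $h<\lambda\le1-2h$. In the standard scale this is also true for $s>t$.
\end{lem}

We prove Lemma \ref{lem:CK} in Section \ref{sec:pf2}.

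\section{Lower estimate}
\label{sec:lower}

\begin{theo}
\label{theo:lower}
Suppose $\widehat H\in\calA^{\rho_0}\cap\calF_\diamond$ and $m<\infty$. Then
$$
 \liminf_{\delta\to+\infty}g(\delta)/\rho_*(\delta)\ge1 .
$$
Moreover, let $\rho=c_0\rho_*(\delta)$ with a constant $c_0\in(0,1)$. Then for every $K_0$
$$
 \|H(\delta)-N^{[K_0]}\|_\rho=O(\rho^{K_0+1}),\qquad\delta\to+\infty .
$$
For large $\delta$ the change $\bz\mapsto\bz_\delta$ and its inverse are analytic in $D_\rho$ and differ there from the identity by $o(\rho)$.
\end{theo}

We fix a large $\delta$ and split the interval $[0,\delta]$ at the point
$$
 T=\log^2\delta .
$$
In Sections \ref{sec:lower} and \ref{sec:sharp} the constants $c,C$, the symbols $O,o$, and the meaning of ``large $\delta$'' depend only on $\omega$, $\rho_0$, $\widehat H^{[2m]}$, an upper bound for $\|\widehat H\|_{\rho_0}$, and the parameters fixed in the statement at hand. This uniformity is needed in Section \ref{sec:typ}.

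\subsection{Initial stage}
\label{sec:init}

We put $R_1=c/T$ and use the standard scale of radius $4R_1$ on $[0,T]$, with $h=1/4$. We have $\eps=|\widehat H|_{4R_1,4R_1,0}\le CR_1^3$ and $b\eps T\le CR_1T$. So (\ref{small}) holds if $c$ is small. By Lemma \ref{lem:CK}, for all $s,t\in[0,T]$ and any solution $G$ of (\ref{var})
\begin{eqnarray}
\label{initH}
 &|H(t)|_{3R_1,3R_1,t}\le CR_1^3\le1,&\\
\label{initG}
 &|G(t)|_{R_1,R_1,t}\le2\,|G(s)|_{2R_1,2R_1,s}.&
\end{eqnarray}

\subsection{Main stage}
\label{sec:main}

We fix $\eta\in(0,1/2]$, $A\ge6$, and an integer $K\ge2m$ with $(K+1)\eta>2pA$. We put
$$
 r=(1-\eta)^{1/p}\rho_*,\quad R_0=\delta^{-\eta/(2p)},\quad
 Z=N^{[K]},\quad P=H-Z,\quad h=\delta^{-1},\quad\eps=\delta^{-A},
$$
$$
 a=\max\{\re\langle v,\partial Z(\kappa)\rangle:v\in\calS,\ \kappa\in\overline B_r\}.
$$
The powers of $H_2$ do not contribute to $\langle v,\partial Z\rangle$. Hence $\langle v,\partial Z\rangle=\langle v,\partial N_m\rangle+O(|\kappa|^m)$. The first term is homogeneous of degree $m-1\ge1$, so its real part and its modulus have the same maximum. Therefore $a=\mu r^p(1+O(r^2))$ and
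\begin{equation}
\label{a}
 a(\delta-T)=\frac{1-\eta}p\log\delta+o(1).
\end{equation}

We also put
$$
 u=\omega/\langle\omega,\omega\rangle,\quad q_\perp=q-\langle\omega,q\rangle u,\quad
 \nu(\kappa)=1+\langle u,\partial Z\rangle,\quad\theta=a|u|.
$$
Since $q_\perp$ is orthogonal to $\omega$ and $\calS=-\calS$, we have in $B_r$
\begin{equation}
\label{split}
 \omega_q+\sigma_q\langle q,\partial Z\rangle=\omega_q\nu+\sigma_q\langle q_\perp,\partial Z\rangle,\qquad
 |\re\langle q_\perp,\partial Z\rangle|\le a|q|+\theta\omega_q .
\end{equation}
For $t\in[T,\delta]$ we define
$$
 R(t)=R_0e^{-a(t-T)},\qquad\gamma^\flat_t=(t-T)(\nu-\theta),\qquad\gamma_t=T/2+\gamma_t^\flat,
$$
$$
 |F|_{t,\lambda}=|F|_{\lambda R(t),\lambda r,\gamma_t},\qquad
 |F|^\flat_{t,\lambda}=|F|_{\lambda R(t),\lambda r,\gamma^\flat_t}.
$$
The second family will be used in Section \ref{sec:sharp}.

\begin{lem}
\label{lem:main}
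For large $\delta$ both families are scales on $[T,\delta]$ adapted to $Z$ with $b=\delta^2$, and (\ref{small}) holds in both.
\end{lem}

{\it Proof}. By (\ref{a}) we have $R(\delta)/r=\delta^{\eta/(2p)+o(1)}>1$. Also $\nu-\theta=1+O(r^2)$ in $B_r$, so $0\le\re\gamma^\flat_t\le\re\gamma_t\le2\delta$. Thus the norms are of the type (\ref{norm}). Since $r^2\ge1/\delta$ and $\Gamma\le C\delta R_0$, Lemma \ref{lem:bracket} gives (\ref{S1}) with the constant $C\delta^2R_0^2\le\delta^2$.

Between the times $s$ and $t$ the weight of the harmonic $q$ is multiplied by $\exp\big((t-s)(\omega_q\nu-\theta\omega_q-a|q|)\big)$. By (\ref{split}) the product of this factor and the multiplier of $e^{(t-s)L_Z}$ has modulus at most 1. This is (\ref{S2}).

It remains to estimate $|P(T)|_{T,1}\le|P(T)|_{R_0,R_0,T/2}$. By (\ref{jets}) the terms of degree at most $K$ contribute $O(e^{-c_KT})$. By (\ref{initH}) and (\ref{schwarz}) the terms of any degree $s>K$ contribute at most $(R_0/R_1)^s$. The total is
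$$
 O(e^{-c_KT})+\delta^{-(K+1)\eta/(2p)+o(1)}\le\eps .
$$
The norm $|\cdot|^\flat_{T,1}$ is smaller. Finally $200\,b\eps\delta=200\,\delta^{3-A}\le h^2$. \qed

{\it Proof of Theorem \ref{theo:lower}}. We choose $\eta$ with $(1-\eta)^{1/p}>c_0$, and take $A\ge K_0+6$, $K\ge K_0$. By Lemmas \ref{lem:main} and \ref{lem:CK}(a)
\begin{equation}
\label{Psmall}
 \|H(t)-Z\|_{(1-h)r}\le2\delta^{-A},\qquad T\le t\le\delta .
\end{equation}
Since $Z-N^{[K_0]}=O(\rho^{K_0+1})$ in $D_\rho$, and $c_0<1$ is arbitrary, the first two assertions follow.

Consider the vector field of $\xi H(t)$ in $D_{(1-2h)r}$. For $t\le T$ it is $O(r^2)$, by (\ref{initH}) and because $\xi H=O_3$. For $t\ge T$ it is $O(\eps/(hr))$, by Lemma \ref{lem:CK}(a) and because $\xi H=\xi P$. Thus a trajectory which starts in $D_\rho$ at $t=0$ or at $t=\delta$ moves by at most $O(Tr^2+\delta^{2-A}/r)=o(\rho)$ and does not leave $D_{(1-2h)r}$. \qed

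\section{The estimate is sharp}
\label{sec:sharp}

Let $\{E_\alpha\}$ be the basis of real polynomials which consists of the monomials $\bz^\bl$ with $\bl'=0$, and of $\bz^\bl+\bz^{\bl^*}$ and $i(\bz^\bl-\bz^{\bl^*})$ with $\sigma_{\bl'}>0$. Let $d_\alpha$ be the degree of $E_\alpha$.

\begin{theo}
\label{theo:sharp}
Suppose $\widehat H\in\calA^{\rho_0}\cap\calF_\diamond$ and $m<\infty$. Let $X$ be the Banach space $\{F\in\calA^{\rho_0}:F=O_{2m+1}\}$ or its subspace of real series. Then the solution with the initial condition $\widehat H+F$ satisfies
$$
 \lim_{\delta\to+\infty}g(\delta)/\rho_*(\delta)=1
$$

{\rm(a)} for all $F$ in a residual subset of $X$;

{\rm(b)} almost surely for $F=\sum_{d_\alpha>2m}s_\alpha\varrho^{-d_\alpha}E_\alpha$, where $\varrho>\rho_0$ is fixed and the $s_\alpha$ are independent and uniformly distributed in $[-1,1]$.
\end{theo}

We first study the derivative of the flow at an arbitrary $\widehat H$ with $m<\infty$. It is the operator $U:G(0)\mapsto G(\delta)$ defined by (\ref{var}). Its matrix is $U_{\bk\bl}=\partial H_\bk(\delta)/\partial\widehat H_\bl$.

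\subsection{Two estimates for the variational equation}

\begin{lem}
\label{lem:apriori}
For large $\delta$ and all $\bk,\bl$
$$
 |U_{\bk\bl}|\le4\,\big(2\delta^{-1/(4p)}\big)^{|\bl|}(\rho_*/2)^{-|\bk|}.
$$
\end{lem}

{\it Proof}. We use Section \ref{sec:main} with $\eta=1/2$, so that $R_0=\delta^{-1/(4p)}$. Let $G(0)=\bz^\bl$. Then $G(T)=O_{|\bl|}$, and by (\ref{initG}) and (\ref{schwarz})
$$
 |G(T)|_{T,1}\le|G(T)|_{R_0,R_0,T}\le2(2R_0)^{|\bl|}.
$$
By Lemma \ref{lem:CK}(b), $\|G(\delta)\|_{(1-3h)r}\le4(2R_0)^{|\bl|}$. Since $(1-3h)r\ge\rho_*/2$, the Cauchy estimate completes the proof. \qed

\begin{lem}
\label{lem:grow}
Let $\eta\in(0,1/2]$ and $r=(1-\eta)^{1/p}\rho_*$. If $\delta$ is large, then for arbitrarily large integers $d$ there is a solution $G$ of (\ref{var}) such that
$$
 G(0)=O_d,\qquad|G_\bl(0)|\le R_1^{-|\bl|},\qquad\|G(\delta)\|_r\ge\delta^{-\eta d}.
$$
\end{lem}

{\it Proof}. We use the notation of Section \ref{sec:main} with $A=6$. No constant in this proof depends on the integer $j$ introduced below.

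(a) {\it Choice of the solution.} Take $v_*\in\calS$ and $\kappa_*\in\overline B_r$ with $\re\langle v_*,\partial Z(\kappa_*)\rangle=-a$. Let $q_*\in\mZ^n$ be obtained by rounding the coordinates of $\delta v_*+(1+|\omega|)u$ to the nearest integers. For $j=1,2,\ldots$ we put $q=jq_*$, $d=|q|$, $x=\langle\omega,q\rangle$. Then
\begin{equation}
\label{q}
 j\le x\le Cj,\qquad d=j(\delta+O(1)),\qquad q_\perp=j(\delta v_*+v_1),
\end{equation}
where $\langle\omega,v_1\rangle=0$ and $|v_1|\le C$. We define $G$ by $G(T)=\bz^{\bk_q}$. Then $G(0)=O_d$. Since $Tx\le d$, estimate (\ref{initG}) gives
$$
 |G(0)|_{R_1,R_1,0}\le2(2R_1)^de^{Tx}\le2(2eR_1)^d\le1 .
$$
This proves the bound for $G_\bl(0)$.

(b) {\it One-sided approximation.} On $[T,\delta]$ let $\widetilde G$ solve
$$
 \partial_t\widetilde G=L_Z\widetilde G+(\calB\widetilde G)^+,\qquad\widetilde G(T)=\bz^{\bk_q}.
$$
Then $\widetilde G=\widetilde G^+$, so $\xi\widetilde G=-i\widetilde G$ and
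$$
 \calB\widetilde G=i\{\widetilde G,P^0+2P^-\}.
$$
The bracket with $P^0$ preserves the number $w$ of a harmonic, while the bracket with $P^-$ strictly decreases $\langle\omega,w\rangle$. By induction in the degree, $\widetilde G^w=0$ whenever $\langle\omega,w\rangle>x$. Hence the harmonic $q$ obeys a closed equation, and
\begin{equation}
\label{explicit}
 \widetilde G^q(\delta)=\bz^{\bk_q}\exp\Big(-\int_T^\delta\langle q,\omega+\partial Z+\partial P^0(t)\rangle\,dt\Big).
\end{equation}

(c) {\it The error.} We have $|\widetilde G(T)|^\flat_{T,1}=R_0^d$. By Lemma \ref{lem:CK}(b) in the second scale, $|\widetilde G(t)|^\flat_{t,1-3h}\le2R_0^d$. The difference $\Delta=G-\widetilde G$ satisfies
$$
 \partial_t\Delta=L_Z\Delta+\calB\Delta+S,\qquad\Delta(T)=0,\qquad
 S=2i\sum\{\widetilde G^{w_1},P^{w_2}\},
$$
where the sum is over $\langle\omega,w_1\rangle>0\ge\langle\omega,w_1+w_2\rangle$. In each of these terms $\omega_{w_1+w_2}\le\omega_{w_2}$. So the second assertion of Lemma \ref{lem:bracket} applies:
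$$
 |S|_{t,1-4h}\le2bh^{-2}\,|\widetilde G|^\flat_{t,1-3h}\,|P|_{t,1-h}\le8b\eps h^{-2}R_0^d .
$$
We put $\lambda=1-5h$. Duhamel's formula, Lemma \ref{lem:CK}(b) in the first scale, and (\ref{small}) give
\begin{equation}
\label{error}
 |\Delta(\delta)|_{\delta,\lambda}\le16\,b\eps h^{-2}(\delta-T)\,R_0^d\le R_0^d .
\end{equation}

(d) {\it The main term.} We evaluate (\ref{explicit}) at $\kappa=\lambda^2\kappa_*$ and use (\ref{split}). The terms with $\nu$ in (\ref{explicit}) and in the weight cancel. With $\tau=\delta-T$ we obtain
\begin{eqnarray*}
 \log\frac{|\widetilde G^q(\delta)|_{\delta,\lambda}}{R_0^d}
 &\ge&\frac{Tx}2+d\log\lambda-\tau\theta x
   -\tau\big(ad+\re\langle q_\perp,\partial Z(\lambda^2\kappa_*)\rangle\big)\\
 &&{}-\int_T^\delta|\langle q,\partial P^0(\lambda^2\kappa_*,t)\rangle|\,dt .
\end{eqnarray*}
By (\ref{q}) and (\ref{a}), $d\log\lambda=O(j)$ and $\tau\theta x=O(j\log\delta)$. The polynomial $\langle v_*,\partial Z\rangle$ starts from degree $m-1$ in $\kappa$, so
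$$
 \re\langle v_*,\partial Z(\lambda^2\kappa_*)\rangle=-a+O(ah).
$$
Also $|\re\langle v_1,\partial Z\rangle|\le Ca$. Hence the fourth term on the right is $O(\tau aj)=O(j\log\delta)$. By the Cauchy estimate the components of $\partial P^0$ do not exceed $2\eps/(hr^2)\le2\delta^{-4}$, so the integral is $O(j)$.

The right-hand side is therefore at least $j(T/2-C\log\delta)\ge\log2$. Together with (\ref{error}) this gives $|G^q(\delta)|_{\delta,\lambda}\ge R_0^d$. On the other hand, by (\ref{norm})
$$
 |G^q(\delta)|_{\delta,\lambda}\le(R(\delta)/r)^d\,e^{2\delta x}\,\|G^q(\delta)\|_r .
$$
Since $\delta x\le Cd$, we conclude from (\ref{a}) that
$$
 \|G(\delta)\|_r\ge\|G^q(\delta)\|_r\ge\big(re^{a\tau-C}\big)^d=\big(\delta^{-\eta/p+o(1)}\big)^d\ge\delta^{-\eta d}.
$$
\qed

\subsection{The derivative is unbounded}

\begin{prop}
\label{prop:unb}
Let $\zeta,\varrho>0$. If $\delta$ is large, then there are no constants $M,L$ such that
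\begin{equation}
\label{forbid}
 |U_{\bk\bl}|\le M\varrho^{|\bl|}\big((1+\zeta)\rho_*\big)^{-|\bk|}
 \qquad\mbox{for all }\bk\mbox{ and all }|\bl|\ge L .
\end{equation}
\end{prop}

{\it Proof}. We define $\vartheta\in(0,1)$ by $(1+\zeta)^{1-\vartheta}=2^\vartheta$ and put $\eta=\vartheta/(6p)$. Suppose (\ref{forbid}) holds. We take its geometric mean with the bound of Lemma \ref{lem:apriori}, with the exponents $1-\vartheta$ and $\vartheta$:
$$
 |U_{\bk\bl}|\le M'\big(2^\vartheta\varrho^{1-\vartheta}\delta^{-\vartheta/(4p)}\big)^{|\bl|}\rho_*^{-|\bk|}
 \le M'\Big(\frac{R_1}2\,\delta^{-\vartheta/(5p)}\Big)^{|\bl|}\rho_*^{-|\bk|}.
$$
The last inequality holds for large $\delta$, independently of $M$ and $L$. For the solutions of Lemma \ref{lem:grow} with $d\ge L$ we obtain
$$
 \delta^{-\vartheta d/(6p)}\le\|UG(0)\|_r
 \le M'\delta^{-\vartheta d/(5p)}\sum_\bk(r/\rho_*)^{|\bk|}\sum_\bl2^{-|\bl|}.
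$$
Both sums converge and do not depend on $d$. Letting $d\to\infty$, we get a contradiction. \qed

\subsection{Proof of Theorem \ref{theo:sharp}}
\label{sec:typ}

We need the inequalities of Remez and Markov \cite[Section 5.1]{BE}. Together they give the following. If $\varphi$ is a polynomial of degree at most $D$, and $I$ is a measurable subset of an interval $J\subset\mR$, then
\begin{equation}
\label{remez}
 \sup_J|\varphi'|\le\frac{2D^2}{\mes J}\Big(\frac{4\mes J}{\mes I}\Big)^D\sup_I|\varphi| .
\end{equation}
For complex $\varphi$ one applies the real statement to $\re(c\varphi)$, $|c|=1$.

All initial conditions $\widehat H+F$ have the same $\rho_*$. By Theorem \ref{theo:lower} it is enough to show that typically $\limsup g/\rho_*\le1$. Let $\calE(\delta,\zeta,M)$ be the closed set of $F\in X$ for which
$$
 |H_\bk(\delta)|\le M\big((1+2\zeta)\rho_*(\delta)\big)^{-|\bk|}\quad\mbox{for all }\bk .
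$$

Suppose $g(\delta_1)>\rho$. Then $|H(\delta_1)|_{\rho,\rho,0}<\infty$. By Lemma \ref{lem:CK}(a) in the standard scale, for any $h\in(0,1)$ we have $g(\delta)\ge(1-h)\rho$ on some interval to the right of $\delta_1$. Hence, if $\limsup g/\rho_*>1$, there is a rational $\zeta>0$ such that $F\in\calE(\delta,\zeta,M)$ for arbitrarily large rational $\delta$, with integers $M=M(\delta)$.

We fix $\zeta$, a number $\varrho>\rho_0$, and an open ball $V\subset X$ centred at 0. In case (b) we take $V$ containing all the random series. Let $\delta$ be so large that Proposition \ref{prop:unb} holds at all the points $\widehat H+F$, $F\in V$, and let $\calE=\calE(\delta,\zeta,M)$. Only countably many such sets are involved. So it remains to prove that $\calE\cap V$ has no interior points and has probability zero.

For $F\in V$ and $d_\alpha>2m$ we put
$$
 I_\alpha(F)=\{s\in[-2,2]:F+s\varrho^{-d_\alpha}E_\alpha\in\calE\}.
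$$
We claim that for every $F\in V$
\begin{equation}
\label{thin}
 \mes I_\alpha(F)<d_\alpha^{-2n-1}\quad\mbox{for infinitely many }\alpha .
\end{equation}
Suppose not. By weighted homogeneity $H_\bk(\delta)$ is a polynomial in $s$ of degree at most $|\bk|/(d_\alpha-2)$. Let $U$ be the derivative at $\widehat H+F$. For all large $d_\alpha$ inequality (\ref{remez}) gives
$$
 |(UE_\alpha)_\bk|\le M\varrho^{d_\alpha}|\bk|^2\big(16\,d_\alpha^{2n+1}\big)^{|\bk|/(d_\alpha-2)}
 \big((1+2\zeta)\rho_*\big)^{-|\bk|}.
$$
Here $(16\,d^{2n+1})^{1/(d-2)}\to1$ as $d\to\infty$. Each monomial is a combination of at most two $E_\alpha$ with coefficients of modulus at most 1. Thus (\ref{forbid}) holds with some constants. This contradiction proves (\ref{thin}).

(a) We have $\|\varrho^{-d_\alpha}E_\alpha\|_{\rho_0}\to0$. So at an interior point of $\calE\cap V$ we would have $I_\alpha=[-2,2]$ for all but finitely many $\alpha$, contrary to (\ref{thin}).

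(b) We fix all the random coordinates except $s_\alpha$. Let $I\subset[-1,1]$ be the set of values of $s_\alpha$ for which $F\in\calE$. Then $I-s_\alpha\subset I_\alpha(F)$. By Fubini's theorem the event
$$
 \{F\in\calE,\ \mes I_\alpha(F)<d_\alpha^{-2n-1}\}
$$
has probability at most $d_\alpha^{-2n-1}$. There are $O(d^{2n-1})$ indices $\alpha$ with $d_\alpha=d$, so these probabilities are summable. By the Borel--Cantelli lemma and (\ref{thin}), $\calE$ has probability zero. \qed

\section{Convergence of the flow}
\label{sec:conv}

\subsection{The case $m=\infty$}

For $j\ge0$ let $K_j$ be the largest integer $K\in[1,2^j]$ such that $\omega_q\ge2^{-j}$ whenever $0<|q|<K$. This sequence is nondecreasing and tends to infinity. The Bruno condition is
$$
 \sum_s2^{-s}\log^+(1/\alpha_s)<\infty,\qquad\alpha_s=\min\{\omega_q:0<|q|\le2^s\}.
$$
It implies $\sum1/K_j<\infty$. Indeed, if $K_j<2^s$ then $j<s$ or $\alpha_s<2^{-j}$. So at most $s+1+\log_2^+(1/\alpha_s)$ of the $K_j$ lie in $[2^{s-1},2^s)$.

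\begin{theo}
\label{theo:conv}
Suppose $\widehat H\in\calA\cap\calF_\diamond$ and $N$ is a formal series in $H_2$. Then for some $c>0$ and all $\delta\ge1$
$$
 g(\delta)\ge c\exp\Big(-12\sum_{0\le j\le\log_2\delta}\frac1{K_j}\Big)=\delta^{-o(1)}.
$$
If $\omega$ satisfies the Bruno condition, then $H(\delta)\to N$ in some $\calA^\rho$, and the changes $\bz\mapsto\bz_\delta$ converge uniformly near the origin. For $n=1$ this holds for every analytic $\widehat H$.
\end{theo}

{\it Proof}. We use the submultiplicative norm $\nn F_\rho=\sum|F_\bk|\rho^{|\bk|}$. Take $j_0$ with $K_{j_0}\ge18$ and a small $\rho_{j_0}>0$. For $j\ge j_0$ we put
$$
 \delta_j=24(2^j-2^{j_0}),\quad\rho_{j+1}=e^{-12/K_j}\rho_j,\quad
 \eps_j=64^{j_0-j}\nn{\widehat H}_{\rho_{j_0}},\quad\chi_j=8^j\eps_j/\rho_j^2 .
$$
Then $\chi_{j+1}\le\chi_j/2$ and $\chi_{j_0}=O(\rho_{j_0})$. We choose $\rho_{j_0}$ so that
$$
 \chi_{j_0}\le\min\{1/(9600n),\,|\omega|/6\}.
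$$
Let $Z_{j_0}=0$ and $Z_{j+1}=N^{[K_j-1]}$. Thus $Z_j=f_j(H_2)$ with a polynomial $f_j$. We prove by induction that
\begin{equation}
\label{ind}
 \nn{H(\delta_j)-Z_j}_{\rho_j}\le\eps_j,\qquad
 \nn{f_j'(H_2)}_{\rho_j}\le\frac3{2|\omega|}\sum_{j_0\le l<j}\chi_l\le\frac12 .
\end{equation}
For $j=j_0$ this is clear. Assume (\ref{ind}) for some $j$. We drop this index from $K,\rho,\eps,\chi,Z,f$, put $P=H-Z$, and count the time from $\delta_j$. Note that
$$
 L_ZF^q=-\omega_q(1+f'(H_2))F^q .
$$

(a) {\it High degrees.} The norms $\nn\cdot_{\lambda\rho}$ form a scale adapted to $Z$ with $b=2n/\rho^2$. Indeed, (\ref{S2}) follows from (\ref{ind}), and (\ref{S1}) from the inequality $k\lambda^{k-1}(\lambda_1-\lambda)\le\lambda_1^k$. We take $h=1-e^{-6/K}\ge1/K\ge2^{-j}$. On the interval $[0,24\cdot2^j]$ condition (\ref{small}) follows from $9600n\chi\le1$. Hence
\begin{equation}
\label{between}
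 \nn{P(t)}_{e^{-6/K}\rho}\le2\eps,\qquad0\le t\le24\cdot2^j .
\end{equation}
So the terms of $H$ of degree at least $K$ have total norm at most $2e^{-6}\eps$ at the radius $\rho_{j+1}$.

(b) {\it Low degrees.} The polynomial $Y=P^{[K-1]}$ satisfies the truncation of (\ref{P}), which is a closed system. We put $y=\nn{Y^++Y^-}_\rho$. Since $\nn{\{\bz^\bk,\bz^\bl\}}_\rho\le|\bk||\bl|\rho^{|\bk|+|\bl|-2}$, the nonlinear term has norm at most $K^2\rho^{-2}y\nn Y_\rho$. As long as $\nn Y_\rho\le2\eps$, this is at most $2^{1-j}\chi y\le2^{-j-3}y$.

All nonzero harmonics of $Y$ have $\omega_q\ge2^{-j}$, and $L_Z$ annihilates $Y^0$. Hence, with $\dot y$ the upper right derivative,
$$
 \dot y\le-2^{-j-2}y,\qquad\nn{\partial_tY^0}_\rho\le2^{-j-3}y .
$$
Thus $y(t)\le y(0)\exp(-2^{-j-2}t)$, and the variation of $Y^0$ is at most $\eps/2$. In particular $\nn Y_\rho\le3\eps/2$, so these estimates continue to all $t\ge0$. The limit of $Y$ is $Z_{j+1}-Z_j$. Therefore
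$$
 \nn{Z_{j+1}-Z_j}_\rho\le\frac32\eps,\qquad
 \nn{H^{[K-1]}(\delta_{j+1})-Z_{j+1}}_\rho\le\frac32e^{-6}\eps .
$$

Since $\frac72e^{-6}<\frac1{64}$, parts (a) and (b) give the first inequality (\ref{ind}) for $j+1$. To obtain the second, we note that $\nn{H_2^s}_\rho=(|\omega|\rho^2)^s$. Hence
$$
 \nn{(f_{j+1}'-f_j')(H_2)}_\rho\le\frac K{|\omega|\rho^2}\cdot\frac32\eps\le\frac{3\chi}{2|\omega|}.
$$
The induction is complete.

By (\ref{between}), $g(\delta)\ge\rho_{j+1}$ on $[\delta_j,\delta_{j+1}]$. Since $\delta_j\ge2^j$ for $j>j_0$, the estimate for $g$ follows.

Under the Bruno condition $\rho=\lim\rho_j>0$. Then $Z_j\to N$ and, by (\ref{between}), $H(\delta)\to N$ in the norm $\nn\cdot_\rho$. Moreover,
$$
 \int_0^\infty\nn{\xi H}_\rho\,dt\le\sum_j48\cdot2^j\eps_j<\infty .
$$
As $\xi H=O_3$, its vector field in $D_{\rho/2}$ is bounded by $|\bz|^2$ times an integrable function of $t$. So the trajectories which start near the origin exist for all $t\ge0$ and converge uniformly. For $n=1$ both hypotheses, on $N$ and on $\omega$, hold automatically. \qed

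\subsection{Example}

It is asked in \cite{T23} whether the flow and the traditional normalization are equivalent as regards analytic convergence. The next statement shows that a convergent normalization does not make the orbit of the flow converge. It also shows that the hypothesis on $N$ in Theorem \ref{theo:conv} cannot be weakened.

\begin{prop}
\label{prop:int}
Let $N\in\calN_\diamond\cap\calA$ and $m<\infty$. There is an analytic $\widehat H$, real if $N$ is real, such that $H_2+\widehat H$ is reduced to $H_2+N$ by an analytic canonical change, but $\liminf_{\delta\to+\infty}g(\delta)=0$.
\end{prop}

{\it Proof}. The function $W=\sum_{|q|\ge3}\bz^{\bk_q}$ is real and analytic. For $s\in[0,1]$ we put
$$
 H_2+\widehat H_s=e^{s\{W,\cdot\}}(H_2+N).
$$
This is the composition of $H_2+N$ with the time-$s$ map of $W$. The coefficients of $\widehat H_s$ of degree $d$ are polynomials in $s$ of degree at most $d-2$. By weighted homogeneity $H_\bk(\delta)$ has degree at most $|\bk|-2$ in $s$.

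The derivative of $H(\delta)$ at $s=0$ is $G=e^{\delta L_N}\{W,H_2+N\}$. For $\sigma_q>0$ and $|q|\ge3$
$$
 G^q=i\psi_qe^{-\delta\psi_q}\bz^{\bk_q},\qquad\psi_q=\langle q,\omega+\partial N\rangle .
$$
For large $\delta$ there are $v\in\calS$ and $\kappa\in B_{2\rho_*}$ with $\re\langle v,\partial N(\kappa)\rangle\le-2\mu\rho_*^p$. We take $q=jv+O(1)$ with $\sigma_q>0$ and let $j\to\infty$. Then
$$
 \|G^q\|_{2\rho_*}\ge c(\delta)\,(2\rho_*\delta^{2/p})^j\to\infty .
$$
So $G\notin\calA^{2\rho_*}$.

Suppose $g(\delta)>\rho$ on a set of $s$ of measure greater than $\beta>0$. Then for some $M$ the inequalities $|H_\bk(\delta)|\le M\rho^{-|\bk|}$ hold on a set of measure greater than $\beta$. By (\ref{remez}) the series $G$ converges in $D_{\beta\rho/4}$, whence $\beta\rho/4\le2\rho_*$. Therefore for large $l$
$$
 \mes\{s:g(2^l)>l^2\rho_*(2^l)\}\le8/l^2 .
$$
By the Borel--Cantelli lemma $g(2^l)\to0$ for almost every $s$. \qed

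\section{Resonant frequencies}
\label{sec:res}

Now let $\omega\in\mR^n$ be arbitrary. As in \cite{T25}, we keep the definition of $\xi$, with $\sigma_q=0$ for resonant $q$. The limit $N$ now consists of the harmonics with $\omega_q=0$. Estimate (\ref{jets}) remains true \cite[Theorem 1]{T25}. Lemma \ref{lem:CK} for $Z=0$ and Section \ref{sec:init} did not use nonresonance.

\begin{prop}
Suppose $\widehat H\in\calA\cap\calF_\diamond$ and $N=O_d$, $d\ge3$. Then $g(\delta)\ge c\,\delta^{-1/(d-2)}$ for some $c>0$ and all large $\delta$.
\end{prop}

{\it Proof}. We put $R=2c\,\delta^{-1/(d-2)}$. We apply (\ref{jets}) to the terms of $H(T)$ of degree at most $d$, and (\ref{initH}) to the others. For large $\delta$ this gives
$$
 |H(T)|_{R,R,0}\le O(e^{-c_dT})+O(R^d)+2(R/R_1)^{d+1}\le CR^d,
$$
where $C$ does not depend on $c$. In the standard scale of radius $R$ on $[T,\delta]$ we have $b\eps\delta\le2nC(2c)^{d-2}$. For small $c$ Lemma \ref{lem:CK}(a) applies with $h=1/2$. \qed

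In the presence of a resonance even the order $1/\delta$ can be exact. Take
$$
 \omega=(1,2),\qquad N=z_1^2\overline z_2+\overline z_1^2z_2,\qquad\widehat H=N+\overline z_1^3 .
$$
Then $H=N+G$, where $G=G^+$ and $\partial_tG=i\{G,H_2+N\}$. Thus $e^{3t}G$ is the composition of $\overline z_1^3$ with the flow of the system $\dot z=\partial_{\overline z}N$, $\dot{\overline z}=-\partial_zN$. The line $\bz=w(\sqrt2,1,\sqrt2,-1)$ is invariant, and $\dot w=2w^2$ on it. So $G(\delta)$ has a pole at $w=1/(2\delta)$, and $g(\delta)\le1/(\sqrt2\,\delta)$.

\section{Technical part}
\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:bracket}}
\label{sec:pf1}

The domain which corresponds to the radii $\lambda R,\lambda r$ is $\lambda\Omega$. Let $\bz\in\lambda\Omega$, and let one coordinate be changed by less than $(\lambda_1-\lambda)r^2/R$. Its modulus stays below $\lambda_1R$, because $r\le R$. The corresponding $|\kappa_j|$ stays below $\lambda^2r^2+\lambda(\lambda_1-\lambda)r^2\le\lambda_1^2r^2$. So the new point lies in $\lambda_1\Omega$.

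We put $\Phi=e^{\gamma\omega_q}F^q$ and denote by $\nabla$ any of the derivatives $\partial_{z_j},\partial_{\overline z_j}$. Then
$$
 e^{\gamma\omega_q}\nabla F^q=\nabla\Phi-\omega_q\Phi\nabla\gamma .
$$
To the first term we apply the Cauchy estimate. For the second we use $\Phi=O_{|q|}$, the Schwarz lemma, and the inequality $\omega_q(\lambda/\lambda_1)^{|q|}\le|\omega|/(\lambda_1-\lambda)$. This gives
$$
 \sup_{\lambda\Omega}|e^{\gamma\omega_q}\nabla F^q|\le
 \frac{R/r^2+|\omega|\Gamma}{\lambda_1-\lambda}\sup_{\lambda_1\Omega}|e^{\gamma\omega_q}F^q| .
$$
The bracket $\{F^q,G^w\}$ consists of $2n$ products of such derivatives. Since $\omega_{q+w}\le\omega_q+\omega_w$ and $\re\gamma\ge0$, we have $|e^{\gamma\omega_{q+w}}|\le|e^{\gamma\omega_q}||e^{\gamma\omega_w}|$. Summation over $q$ and $w$ proves the first assertion.

If $\omega_{q+w}\le\omega_w$, then $|e^{\gamma\omega_{q+w}}|\le|e^{\gamma_1\omega_q}||e^{\gamma\omega_w}|$ for any $\gamma_1$ with $\re\gamma_1\ge0$. Subtracting a constant from $\gamma$ does not change $\Gamma$. This proves the second assertion. \qed

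\subsection{Proof of Lemma \ref{lem:CK}}
\label{sec:pf2}

All our norms are sums of norms of harmonics. Hence the operators $\xi$ and $F\mapsto F^+$ do not increase them.

(a) We define
$$
 P_1=e^{(t-t_0)L_Z}P(t_0),\qquad
 P_j=-\sum_{j_1+j_2=j}\int_{t_0}^te^{(t-s)L_Z}\{\xi P_{j_1}(s),P_{j_2}(s)\}\,ds .
$$
Then $P_j=O_{j+2}$. So $\sum P_j$ converges as a formal series and, by uniqueness, equals $P$. We show by induction that for $0<\lambda<1$
\begin{equation}
\label{nagumo}
 |P_j(t)|_{t,\lambda}\le c_j\,\eps^j\,\big(b(t-t_0)\big)^{j-1}(1-\lambda)^{2-2j},
\end{equation}
where
$$
 c_1=1,\qquad c_j=\frac{e^2}{j-1}\sum_{j_1+j_2=j}(2j_1-1)(2j_2-1)\,c_{j_1}c_{j_2}.
$$
For $j=1$ this is (\ref{S2}), and $\lambda=1$ is also allowed. For $j>1$ we apply (\ref{S1}) with $\lambda_l=\lambda+(1-\lambda)/(2j_l-1)$, $l=1,2$. Then
$$
 \frac{(1-\lambda_l)^{2-2j_l}}{\lambda_l-\lambda}\le e\,(2j_l-1)(1-\lambda)^{1-2j_l},
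$$
where the numerator is 1 if $j_l=1$. Integration in $s$, together with (\ref{S2}), gives (\ref{nagumo}).

The numbers $\tilde c_j=(2j-1)c_j$ satisfy $\tilde c_1=1$ and $\tilde c_j\le3e^2\sum\tilde c_{j_1}\tilde c_{j_2}$. Comparison with the Catalan numbers gives $c_j\le\tilde c_j\le(12e^2)^{j-1}\le100^{j-1}$. By (\ref{small}), $|P_j(t)|_{t,1-h}\le2^{1-j}\eps$. Summation proves (a).

(b) By (a) and (\ref{S1}), for $\lambda'<\lambda''\le1-2h$
$$
 |\calB G|_{t,\lambda'}\le\frac{4b\eps}{h(\lambda''-\lambda')}\,|G|_{t,\lambda''},
$$
and the same holds for $(\calB G)^+$. We expand the solution by iterating Duhamel's formula. The series converges formally, since $\calB$ raises the degree. Its $j$-th term is an integral over a simplex of volume $|t-s|^j/j!$ and contains $j$ factors $\calB$. We spend $h/j$ of the parameter $\lambda$ on each factor and use (\ref{S2}) between them. The norm $|\cdot|_{t,\lambda-h}$ of this term is then at most
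$$
 \frac{|t-s|^j}{j!}\Big(\frac{4b\eps j}{h^2}\Big)^j|G(s)|_{s,\lambda}
 \le\Big(\frac{4eb\eps|t-s|}{h^2}\Big)^j|G(s)|_{s,\lambda}\le2^{-j}|G(s)|_{s,\lambda}.
$$
Summation over $j\ge0$ proves (b). The argument applies to $s>t$ whenever (\ref{S2}) does. \qed

\section{Open questions}

\begin{itemize}
\item Find the typical asymptotics of $g$ for resonant $\omega$.
\item Let $m=\infty$. Is the Bruno condition necessary for $g$ to stay away from zero for all such Hamiltonians?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Birk} G.~D.~Birkhoff, Dynamical Systems. AMS, 1927.

\bibitem{BE} P.~Borwein, T.~Erd\'elyi, Polynomials and Polynomial Inequalities. Springer, 1995.

\bibitem{Bruno} A.~D.~Bruno, Analytical form of differential equations. I, II. Trans. Moscow Math. Soc. 25 (1971) and 26 (1972).

\bibitem{Cher} A.~O.~Chernyshev, Normalization flow and Poincar\'e--Dulac theory. arXiv:2601.03147.

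\bibitem{Krik} R.~Krikorian, On the divergence of Birkhoff normal forms. Publ. Math. IH\'ES 135 (2022), 1--181.

\bibitem{Nag} M.~Nagumo, \"Uber das Anfangswertproblem partieller Differentialgleichungen. Japan. J. Math. 18 (1942), 41--47.

\bibitem{Ovs} L.~V.~Ovsyannikov, A singular operator in a scale of Banach spaces. Dokl. Akad. Nauk SSSR 163 (1965), 819--822.

\bibitem{PM} R.~P\'erez-Marco, Convergence or generic divergence of the Birkhoff normal form. Ann. of Math. 157 (2003), 557--574.

\bibitem{Pos} J.~P\"oschel, KAM \`a la R. Regul. Chaotic Dyn. 16 (2011), 17--23.

\bibitem{Russ} H.~R\"ussmann, \"Uber die Normalform analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung. Math. Ann. 169 (1967), 55--72.

\bibitem{Sie} C.~L.~Siegel, \"Uber die Existenz einer Normalform analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung. Math. Ann. 128 (1954), 144--170.

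\bibitem{T23} D.~V.~Treschev, Normalization flow. Regul. Chaotic Dyn. 28 (2023), 781--804. Numbering and questions are quoted from arXiv:2303.02992.

\bibitem{T25} D.~V.~Treschev, Normalization flow in the presence of a resonance. Izv. Math. 89:1 (2025), 172--195. Numbering is quoted from arXiv:2404.07043.

\end{thebibliography}

\end{document}
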